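\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\epsilon}

\title{A linear Bernoulli factory from the ballot theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huber proved that a coin of unknown bias $p\le(1-\eps)/C$ can be turned into a
coin of bias exactly $Cp$ using at most $9.5\,C/\eps$ flips on average. His
proof and its later simplifications analyze an unbounded sequence of stages in
which $C$ and $\eps$ change. We give a short proof, with constant $8$, that uses
one simple random walk with fixed parameters. The output probability is a ratio
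of ballot numbers, and the reflection principle allows the walk to stop early.
\end{abstract}

\section{Introduction}

Fix $C>1$ and $0<\eps<1$. We can flip a coin whose heads probability $p$ is
unknown, except that $Cp\le 1-\eps$. A \emph{linear Bernoulli factory} is an
algorithm that, for every such $p$, stops almost surely and outputs a bit $Y$
with $\PP(Y=1)=Cp$. It may use independent auxiliary randomness. Its
\emph{running time} $T$ is the number of flips of the $p$-coin.

The main theorem of Huber \cite{H16} provides an explicit factory with
$\E T\le 9.5\,C/\eps$. We prove this for the same range of parameters, with a
different factory and a smaller constant.

\begin{theorem}\label{thm:main}
For all $C>1$ and $0<\eps<1$, the algorithm of Section~\ref{sec:main} is a
linear Bernoulli factory, and
\[
\sup_{0\le p\le(1-\eps)/C}\E T\le \frac{8C}{\eps}.
\]
\end{theorem}

\paragraph{Previous work.}
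Keane and O'Brien \cite{KO} proved that linear factories exist. Nacu and Peres
\cite{NP} used Bernstein polynomials to construct ones for which $T$ has
exponential tails. Huber \cite{H16} obtained the first bound of order $C/\eps$,
together with a lower bound. He later gave factories with stated bounds
$7.57\,C/\eps$ \cite{H17} and $5.53\,C(1+1/\eps)$ \cite{H19}. Paes Leme and
Niazadeh \cite[Appendix~A]{PN} give a self-contained version of the staged
argument, with bound $140\,C$ for rational $C\ge2$ and $Cp\le1/4$.

The simplest earlier proof that we know is in \cite{H19}. It generalizes the
target to $(Cp)^i$ and lets $i$ perform a random walk. Whenever $i$ becomes
large, the algorithm either stops or begins a new stage with a larger $C$ and
half the $\eps$. Correctness follows from a general theorem on recursive
samplers, once local correctness and termination are checked. For the running
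time, one bounds the cost of the first stage, the cost of the $k$th stage and the
probability of reaching the $k$th stage. One then sums over $k$ and tunes a
threshold numerically.

\paragraph{What is new.}
We show that the stages are unnecessary. The first passage time of a single walk
already gives an unbiased estimator of $Cp$ \emph{with values in $[0,1]$}
(Lemma~\ref{lem}), and one early stopping rule brings its cost down to
$8C/\eps$. The proof has no recursion, no change of parameters, no sum over
stages and no numerical estimates. It uses the ballot formula, the gambler's
ruin probability and Wald's identity, and it is complete at the end of
Section~\ref{sec:main}. The factory does more arithmetic than Huber's, since it
counts lattice paths; as in \cite{H16}, the theorem concerns only flips.

Section~\ref{sec:more} is not needed for Theorem~\ref{thm:main}. It shows that
the same factory has exponential tails, and that a variant achieves
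$5C(1+1/\eps)$, which improves the bound stated in \cite{H19}. It also includes
a short proof of the known lower bound.

\paragraph{Borrowed ideas.}
The walk and the use of gambler's ruin come from \cite{H17,H19}. The idea of
spending part of the slack $\eps$ to enlarge $C$ comes from \cite{H16}. Ratios
of path counts were introduced as unbiased estimators by Girshick, Mosteller and
Savage \cite{GMS}. Nacu and Peres \cite[Section~6]{NP} used a random walk to
simulate $2p$ approximately.

\section{The walk}\label{sec:walk}

Write $x=Cp$, and let $\theta>x$ be a known number. The \emph{$\theta$-walk} on
$\mathbb Z$ proceeds in independent rounds:
\begin{quote}
With probability $\theta/(C+\theta)$, step up. Otherwise flip the $p$-coin; step
down on heads, and do nothing on tails.
\end{quote}
A round produces a down step with probability $x/(C+\theta)$. Idle rounds do not
count as steps. The steps therefore form a simple random walk, with up and down
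probabilities
\[
u=\frac{\theta}{\theta+x},\qquad d=\frac{x}{\theta+x},\qquad\text{and}\qquad
r:=\frac du=\frac x\theta<1 .
\]
The walk drifts upward, so it almost surely reaches every level above its start.
We recall three standard facts; for the first two see
\cite[Chapters III and XIV]{F}.

\medskip\noindent\emph{Ballot formula.}
For $h\ge1$, the number of $n$-step $\pm1$ paths that first rise $h$ above their
start at step $n$ is
\begin{equation}\label{ballot}
N_h(n)=\frac hn\binom{n}{(n+h)/2},
\end{equation}
read as $0$ unless $n\in\{h,h+2,\dots\}$. (With $k=(n+h)/2$, reflection gives
the count $\binom{n-1}{k-1}-\binom{n-1}{k}$.)

\medskip\noindent\emph{Gambler's ruin.}
Let $g$ be the probability that the walk started at $1$ reaches $m$ before $0$.
Since $r^{\text{position}}$ is a bounded martingale until then,
\begin{equation}\label{ruin}
r=(1-g)+g\,r^m,\qquad\text{that is,}\qquad g=\frac1{1+r+\dots+r^{m-1}} .
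\end{equation}

\noindent\emph{Wald's identity.}
Stop the walk after $\sigma$ rounds, where $\sigma$ is a stopping time no later
than the first visit to some fixed higher level. Let $\Delta$ be the net
displacement and $T$ the number of flips. Then
$\E\Delta=\frac{\theta-x}{C+\theta}\,\E\sigma$ and
$\E T=\frac{C}{C+\theta}\,\E\sigma$. (The first identity, applied to
$\min(\sigma,t)$ with $t\to\infty$, shows that $\E\sigma<\infty$.) Hence
\begin{equation}\label{wald}
\E T=\frac{C\,\E\Delta}{\theta-x}.
\end{equation}

The following lemma replaces the recursion in the earlier proofs.

\begin{lemma}\label{lem}
Let $h,j\ge1$ be integers, and let $\tau$ be the number of steps until the walk
first rises $h$ above its start. Then $R=N_{h+2j}(\tau)/N_h(\tau)$ satisfies
\[
0\le R\le\frac{h+2j}{h}\qquad\text{and}\qquad \E R=r^j .
\]
\end{lemma}

\begin{proof}
The bound follows from \eqref{ballot}, because $\binom nk$ is nonincreasing in
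$k$ for $k\ge n/2$. Next, $\PP(\tau=n)=N_h(n)\,u^{(n+h)/2}d^{(n-h)/2}$. Summing
over $n=h+2j,\ h+2j+2,\dots$ gives
\[
\E R=\sum_n N_{h+2j}(n)\,u^{\frac{n+h}2}d^{\frac{n-h}2}
=r^j\sum_n N_{h+2j}(n)\,u^{\frac{n+h+2j}2}d^{\frac{n-h-2j}2}.
\]
The last sum is the probability that the walk ever rises $h+2j$, which is $1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Set
\[
m=\lfloor 4/\eps\rfloor,\qquad \theta=\frac{m-1}{m+1}.
\]
Then $1-\theta=2/(m+1)\le\eps/2\le(1-x)/2$, so
\begin{equation}\label{gap}
\theta-x\ge(1-x)/2>0 .
\end{equation}
Among the $n$-step paths that first reach $m$ at step $n$, let
\begin{itemize}
\item $a_n=N_{m-1}(n)$ count those that start at $1$;
\item $b_n=N_{m+1}(n)$ count those that start at $-1$;
\item $c_n$ count those that start at $1$ and visit $0$.
\end{itemize}
These integers do not depend on $p$. The last can be computed by Pascal's rule,
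since $a_n-c_n$ counts paths confined to $\{1,\dots,m-1\}$ before their final
step.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
\textbf{Algorithm.} Run the $\theta$-walk from $1$.
\begin{enumerate}
\item At the first visit to $0$, if there is one, stop and output $1$ with
probability $\theta$. Otherwise keep walking, and ignore later visits to $0$.
\item On reaching $m$, after $n$ steps in all, stop. Output $1$ with probability
\[
\frac{\theta b_n-\theta c_n}{a_n-\theta c_n},
\]
and output $0$ otherwise.
\end{enumerate}}}

\paragraph{Rule 2 is well defined.}
Take a path counted by $c_n$, and reflect about $0$ the part before its first
visit to $0$. This gives a path counted by $b_n$, and the map is injective. So
$c_n\le b_n$. The bound in Lemma~\ref{lem}, with $h=m-1$ and $j=1$, says that
$\theta b_n\le a_n$. Finally $a_n-\theta c_n\ge(1-\theta)a_n>0$. Hence the ratio
in rule~2 lies in $[0,1]$.

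\paragraph{The output has mean $x$.}
Imagine that the walk continues even if rule~1 stops the algorithm. It reaches
$m$ after an almost surely finite number $\tau$ of steps, so the algorithm
stops. Given $\tau=n$, all $a_n$ paths are equally likely, so rule~1 stops the
algorithm with probability $\theta c_n/a_n$. Therefore
\[
\PP(Y=1\mid\tau=n)=\frac{\theta c_n}{a_n}
+\Bigl(1-\frac{\theta c_n}{a_n}\Bigr)\frac{\theta b_n-\theta c_n}{a_n-\theta c_n}
=\frac{\theta b_n}{a_n}.
\]
By Lemma~\ref{lem}, $\PP(Y=1)=\theta\,\E[b_\tau/a_\tau]=\theta r=x$.

\paragraph{The running time.}
By \eqref{ruin} we have $gr^m\le1/m$, so the algorithm stops at $0$ with
probability
\[
\theta(1-g)=\theta(r-gr^m)\ge x-1/m .
\]
Otherwise it stops at $m$. It starts at $1$, so
$\E\Delta\le m(1-x+1/m)-1=m(1-x)$. By \eqref{wald} and \eqref{gap},
\[
\E T\le\frac{Cm(1-x)}{\theta-x}\le 2Cm\le\frac{8C}{\eps}.
\]
This proves Theorem~\ref{thm:main}.\qed

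\section{Complements}\label{sec:more}

\subsection{Exponential tails}

Because the walk never changes, the same factory is also fast in the sense of
Nacu and Peres \cite{NP}.

\begin{proposition}
The factory of Section~\ref{sec:main} satisfies
$\PP(T>t)\le\exp\bigl(1-\eps^2t/(32C)\bigr)$ for all integers $t\ge0$.
\end{proposition}

\begin{proof}
Let $\lambda=1-\eps/4$, and let $\Delta_t$ be the displacement of the unstopped
walk after $t$ rounds. We have $\theta\ge1-\eps/2$ and $x/\lambda\le1-3\eps/4$,
so
\[
\E\lambda^{\Delta_1}=1-\frac{(1-\lambda)(\theta-x/\lambda)}{C+\theta}
\le1-\frac{\eps^2}{32C}.
\]
If $T>t$ then $\Delta_t\le m-1$. Markov's inequality gives
$\PP(T>t)\le\lambda^{-(m-1)}(\E\lambda^{\Delta_1})^t$. Finally,
$\lambda^{-1}\le1+1/(m-1)$, so $\lambda^{-(m-1)}\le e$.
\end{proof}

\subsection{A smaller constant}

One can instead keep the first stage of \cite{H19} and replace all later stages
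by one use of Lemma~\ref{lem}.

\begin{proposition}
There is a linear Bernoulli factory with $\E T\le5C(1+1/\eps)$ for all
$p\le(1-\eps)/C$.
\end{proposition}

\begin{proof}
Now set $m=\lceil4/\eps\rceil$, $h=\lceil m/9\rceil$ and $\theta=1-3\eps/4$. Run
the $1$-walk from $1$ until it reaches $0$ or $m$. At $0$, output $1$. At $m$,
run a fresh $\theta$-walk until it rises $h$, say after $\tau$ steps, and output
$1$ with probability $\theta^mN_{h+2m}(\tau)/N_h(\tau)$. By Lemma~\ref{lem},
this quantity is at most $19e^{-3}<1$ and has mean $x^m$. By \eqref{ruin}, the
first walk ends at $m$ with probability $g=(1-x)/(1-x^m)$. Hence
$\PP(Y=0)=g(1-x^m)=1-x$.

Put $\delta=1-x\ge\eps$. Then $g\le\delta/(1-e^{-4})\le1.02\,\delta$. Also
$\theta-x=\delta-3\eps/4\ge\delta/4$, so $\delta/(\theta-x)\le1+3\eps/\delta$.
Applying \eqref{wald} to each walk,
\[
\frac{\E T}{C}=\frac{mg-1}{\delta}+\frac{gh}{\theta-x}
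\le1.02(m+h)+\frac{3.06\,h\eps-1}{\delta}
\le1.02(m+4h)-\frac1\eps ,
\]
where the last step uses $h\eps\ge4/9$ and $\delta\ge\eps$. From $h\le(m+8)/9$
and $m\le4/\eps+1$ we get $m+4h\le52/(9\eps)+5$. Therefore
$\E T/C\le4.9/\eps+5.1\le5(1+1/\eps)$.
\end{proof}

\subsection{The lower bound}

The second theorem of \cite{H16} is the bound below multiplied by
$\frac{3\ln7}{16e^2}(1-\sqrt\eps)^2<0.05$.\footnote{The arXiv statement prints
$\eps^{-1/2}$ where its proof has $\eps^{1/2}$.} The sharper form was
conjectured in \cite{H17}, and Mendo \cite{M} proved it for factories with
exponential tails. We include a proof so that both theorems of \cite{H16} are
covered. It is Wald's classical information argument \cite{W}, and we claim no
novelty for it.

\begin{proposition}\label{prop:lower}
Every linear Bernoulli factory has $\E T\ge(C-1+\eps)/\eps$ at $p=(1-\eps)/C$.
\end{proposition}

\begin{proof}
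Assume $\E_pT<\infty$, and let $0<s<p$. Write
$D(a\|b)=a\ln\frac ab+(1-a)\ln\frac{1-a}{1-b}$. Let $L$ be the likelihood ratio
of bias $s$ to bias $p$ on the $T$ observed flips. Summing over the values of
$T$ gives $\E_p[L\mid Y=y]=\PP_s(Y=y)/\PP_p(Y=y)$. Wald's identity and Jensen's
inequality, conditional on $Y$, give
\[
D(p\|s)\,\E_pT=\E_p[-\ln L]\ge D(Cp\|Cs).
\]
As $b\to a$ we have $D(a\|b)\sim(a-b)^2/(2a(1-a))$. Letting $s\uparrow p$ yields
$\E_pT\ge C(1-p)/(1-Cp)=(C-1+\eps)/\eps$.
\end{proof}

\begin{remark}
This lower bound has the right order for every $C>1$. For $C\ge3/2$,
Theorem~\ref{thm:main} is within a factor $24$ of it. For $C<3/2$, flip once and
output $1$ on heads, as in \cite{H16}. On tails we need a coin of bias
\[
x'=\frac{(C-1)p}{1-p}\le1-\eps',\qquad\text{where }\eps'=\frac{C\eps}{C-1+\eps}.
\]
Use the algorithm of Section~\ref{sec:main} with $\eps'$ in place of $\eps$,
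noting that $\theta\ge3/5>C-1$. Change each round to the following: flip the
coin, step up on tails, and on heads step down with probability $(C-1)/\theta$.
Then $r=x'/\theta$, and the drift per flip is $(1-p)(\theta-x')/\theta$. This
walk is run with probability $1-p$, so the same proof gives
$\E T\le1+8/\eps'\le9(C-1+\eps)/\eps$.

In particular, the simplified lower bound $0.004\,C/\eps$ in the abstract of
\cite{H16} requires $C$ to be bounded away from $1$.
Proposition~\ref{prop:lower} gives it for all $C\ge1.005$.
\end{remark}

\end{document}
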